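\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tw}{\operatorname{tw}}

\title{Off-diagonal Ramsey numbers of semi-algebraic $3$-graphs are quasi-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conlon, Fox, Pach, Sudakov and Suk conjectured that the off-diagonal Ramsey numbers of semi-algebraic $3$-graphs grow polynomially. Jin and Tomon refuted this with a quasi-polynomial lower bound, while the best upper bound, due to Suk, had the form $2^{n^{o(1)}}$. We show that the growth is quasi-polynomial. More generally, every $3$-graph of bounded VC-dimension on $2^{C(\log n)^{s-2}\log\log n}$ vertices has a clique of size $s$ or an independent set of size $n$, and in this generality the exponent $s-2$ is best possible. We also prove that the Ramsey function of a hereditary class of $3$-graphs of bounded VC-dimension is either at most quasi-polynomial, or lies between $2^{\Omega(n)}$ and $2^{O(n^2\log n)}$. The main tool is a stepping-down theorem which produces a complete binary tree in place of a sequence.
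\end{abstract}

\section{Introduction}

The Ramsey number $R_r(s,n)$ is the least $N$ for which every $r$-uniform hypergraph ($r$-graph) on $N$ vertices has a clique of size $s$ or an independent set of size $n$. When $s$ is fixed, graphs and $3$-graphs behave very differently. Erd\H{o}s and Szekeres \cite{ES} showed that $R_2(s,n)$ is polynomial in $n$, whereas Conlon, Fox and Sudakov \cite{CFS} proved that
$$
2^{\Omega(n\log n)} \leq R_3(s,n) \leq 2^{O(n^{s-2}\log n)}
$$
for every $s \geq 4$. The lower bound comes from a random construction, and one expects much smaller Ramsey numbers for hypergraphs that arise in geometry.

The usual model for such hypergraphs is the following. An $r$-graph is \emph{semi-algebraic of complexity $t$} if its vertices are points $p_1,\dots,p_N \in \mathbb{R}^t$, and whether $p_{i_1},\dots,p_{i_r}$ (with $i_1<\dots<i_r$) form an edge is determined by the signs of $t$ fixed polynomials of degree at most $t$ in their coordinates. Conlon, Fox, Pach, Sudakov and Suk \cite{CFPSS} conjectured that for semi-algebraic $3$-graphs of bounded complexity and fixed $s$, the off-diagonal Ramsey number is polynomial in $n$. They proved a quasi-polynomial bound when the points lie on the real line. In arbitrary dimension, Suk \cite{Suk} obtained the upper bound
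$$
2^{2^{O(\sqrt{\log n\log\log n})}},
$$
which to our knowledge has not been improved. Jin and Tomon \cite{JT} later disproved the conjecture by giving the lower bound $2^{(\log n)^{4/3-o(1)}}$ for $s=4$. This left open whether the true growth is quasi-polynomial, that is, of the form $2^{(\log n)^{\Theta(1)}}$.

We show that it is, and our proof needs only a combinatorial assumption. The \emph{link} $N(u)$ of a vertex $u$ in an $r$-graph is the family of $(r-1)$-sets which form an edge together with $u$. The \emph{VC-dimension} of the $r$-graph is the largest $m$ for which there are $m$ sets of size $r-1$ on which the links have all $2^m$ possible traces.\footnote{Some authors use the dual set system. Each of the two parameters is bounded by a function of the other.} Let $R_r^d(s,n)$ be defined like $R_r(s,n)$, but over $r$-graphs of VC-dimension at most $d$. Semi-algebraic $r$-graphs of bounded complexity have bounded VC-dimension. Indeed, after adding the index of a point as an extra coordinate, its trace on $m$ given sets is determined by the signs of $O(m)$ polynomials of bounded degree, and these have only $m^{O(1)}$ sign patterns (see \cite[Chapter 6]{Matousek}). Unless stated otherwise, logarithms are in base $2$.

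\begin{theorem}\label{thm:main}
For every $d \geq 1$ and $s \geq 4$ there is $C>0$ such that for all $n \geq 4$,
$$
R_3^d(s,n) \leq 2^{C(\log n)^{s-2}\log\log n}.
$$
In particular, a bound of this form holds for semi-algebraic $3$-graphs of any fixed complexity.
\end{theorem}

Together with \cite{JT}, this shows that the semi-algebraic Ramsey number is $2^{(\log n)^{\Theta(1)}}$ once the complexity is large enough. For bounded VC-dimension, we are not aware of any earlier subexponential bound. In this setting the exponent $s-2$ is optimal, by the following variant of the construction in \cite{JT}, which we present in the appendix.

\begin{proposition}\label{prop:lower}
Let $s \geq 4$, and suppose that $R_2(s-1,a) \geq a^{\gamma}$ for all large $a$. Then for every $0<\gamma'<\gamma$ there is $d$ such that $R_3^d(s,n) > 2^{(\log n)^{\gamma'}}$ for all large $n$.
\end{proposition}

Every $\gamma<s-2$ satisfies the hypothesis. This is due to Erd\H{o}s \cite{Erdos} for $s=4$, to Mattheus and Verstra\"ete \cite{MV} for $s=5$, and to Brada\v{c} \cite{Bradac} in general. We do not determine the best exponent for semi-algebraic $3$-graphs. For $s=4$ it now lies between $4/3$ and $2$.

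Our second result concerns forbidden induced subgraphs. A set of vertices is \emph{homogeneous} if it is a clique or an independent set. Let $C_m$ be the $3$-graph defined as follows: $C_0$ is a single vertex, and $C_{m+1}$ consists of two disjoint copies of $C_m$, together with all triples having two vertices in the first copy and one in the second. This is the $3$-graph of three-point cups in a recursive planar point set of Erd\H{o}s--Szekeres type, so it is semi-algebraic of bounded complexity. It has $2^m$ vertices and no homogeneous set of size $m+2$. It turns out to be the only obstruction to a quasi-polynomial bound.

\begin{theorem}\label{thm:induced}
For every $d \geq 1$ and $m \geq 2$ there is $C>0$ such that the following holds for all $n \geq 4$. Every $3$-graph of VC-dimension at most $d$ with at least $2^{C(\log n)^{m-1}\log\log n}$ vertices contains an induced copy of $C_m$ or a homogeneous set of size $n$.
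\end{theorem}

Finally, we consider the diagonal case. Put $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. It was shown in \cite{CFPSS} that semi-algebraic $r$-graphs have diagonal Ramsey number at most $\tw_{r-1}(n^{b})$. The same bound for bounded VC-dimension follows from the work of Nguyen, Scott and Seymour \cite{NSS} (see also \cite{FPS}). In both results $b$ depends on the complexity, and for graphs this dependence is unavoidable. We show that it disappears in uniformity $3$.

\begin{theorem}\label{thm:diagonal}
For every $d \geq 1$ there is $C>0$ such that $R_3^d(s,n) \leq (sn)^{Csn}$ for all $s,n \geq 3$. In particular, $R_3^d(n,n) \leq 2^{O(n^2\log n)}$.
\end{theorem}

Theorems \ref{thm:induced} and \ref{thm:diagonal} give a dichotomy for hereditary classes of $3$-graphs of bounded VC-dimension. If such a class omits some $C_m$, then quasi-polynomially many vertices force a homogeneous $n$-set. Otherwise, the number of vertices needed lies between $2^{n-2}$ and $2^{O(n^2\log n)}$. It would be interesting to decide whether the exponent $2$ can be lowered. Our bounds also extend to higher uniformities in the usual way.

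\begin{corollary}\label{cor:higher}
For every $d \geq 1$ and $s>r \geq 3$ there is $C>0$ such that for all large $n$,
$$
R_r^d(s,n) \leq \tw_{r-1}\big(C(\log n)^{s-r+1}\log\log n\big)
\quad\text{and}\quad
R_r^d(n,n) \leq \tw_{r-1}\big(Cn^2\log n\big).
$$
\end{corollary}

Our approach starts from the strategy used by Arnold, Gishboliner and Sudakov \cite{AGS} for forbidden order-size pairs. They apply the stepping-down argument of Erd\H{o}s and Rado \cite{ER}, from either end of the vertex order, until the hypergraph is described by a coloring of pairs, and then they solve a Ramsey problem for that coloring. This reduction retains only logarithmically many vertices. We show that under bounded VC-dimension one can step down in both directions simultaneously. The result is again described by a coloring of pairs, but it retains $N^{\Omega(1/\log\log N)}$ of the $N$ vertices.

\section{Proof of Theorem \ref{thm:main}}

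For a $3$-graph $G$, we write $G(u,v,w)=1$ if $u,v,w$ are distinct and form an edge, and $G(u,v,w)=0$ otherwise. We call this value the \emph{color} of the triple. Section \ref{subsec:prelim} introduces the notation and states the stepping-down theorem. We outline its proof in Section \ref{subsec:overview}, prove it in Section \ref{subsec:stepping}, and deduce Theorem \ref{thm:main} in Section \ref{subsec:deduction}.

\subsection{Preliminaries}\label{subsec:prelim}

We regard binary strings of length at most $h$ as the nodes of a binary tree of depth $h$. The strings of length $h$ are the \emph{leaves}, and the others are \emph{internal}. We write $t \preceq t'$ if $t$ is a prefix of $t'$, and then say that $t'$ is \emph{below} $t$. The \emph{meet} $x \wedge y$ of two distinct leaves is their longest common prefix. Any three leaves have exactly two distinct meets $t,t'$, and these can be named so that $t \prec t'$.

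\begin{definition}
A $3$-graph on $\{0,1\}^h$ is \emph{tree-like of depth $h$} if there are colors $\chi(t,t') \in \{0,1\}$, for all internal nodes $t \prec t'$, such that every triple with meets $t,t'$ has color $\chi(t,t')$.
\end{definition}

For example, $C_h$ is tree-like, with $\chi(t,t')=1$ if and only if $t0 \preceq t'$. The following is our main technical result.

\begin{theorem}\label{thm:tree}
For every $d \geq 1$ there is $C>0$ such that for all $h \geq 2$, every $3$-graph of VC-dimension at most $d$ with at least $h^{Ch}$ vertices has an induced subgraph isomorphic to a tree-like $3$-graph of depth $h$.
\end{theorem}

Let $Y$ be a set of internal nodes. A \emph{subtree of depth $j$} in $Y$ is a map $\phi$ from the strings of length less than $j$ to $Y$, such that $\phi(t)i \preceq \phi(t')$ whenever $i \in \{0,1\}$ and $ti \preceq t'$. Its \emph{root} is the image of the empty string. We can extend $\phi$ to the strings of length $j$, by letting $\phi(ti)$ be any leaf below $\phi(t)i$. Then
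\begin{equation}\label{eq:meets}
\phi(x) \wedge \phi(y) = \phi(x \wedge y) \qquad \text{for all distinct } x,y \in \{0,1\}^j.
\end{equation}
The \emph{rank} $\rk(Y)$ is the largest depth of a subtree in $Y$, with $\rk(\emptyset)=0$. The next lemma is standard (cf.~\cite{Hodges,Bhaskar}), and we include its short proof.

\begin{lemma}\label{lem:rank}
The following statements hold.
\begin{enumerate}
\item[(a)] $\rk(Y \cup Z) \leq \rk(Y)+\rk(Z)$ for all sets $Y,Z$ of internal nodes.
\item[(b)] Let $h \geq 1$ and $A \subseteq \{0,1\}^D$. If the set of meets of $A$ has rank less than $h$, then $|A| \leq \sum_{i<h}\binom{D}{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we use induction on $\rk(Y)+\rk(Z)$, the case $Y=Z=\emptyset$ being trivial. Let $t$ be the root of a deepest subtree in $Y \cup Z$, and say that $t \in Y$. For some $i \in \{0,1\}$, the part of $Y$ below $ti$ has rank at most $\rk(Y)-1$. By induction, the part of $Y \cup Z$ below $ti$ has rank at most $\rk(Y)+\rk(Z)-1$, and (a) follows.

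For (b), we use induction on $D$, the case $D=0$ being trivial. Split $A$ according to the first digit. If one part is empty, apply the induction hypothesis to the other. Otherwise the empty string is a meet, so $h \geq 2$, and the meets of one of the two parts have rank less than $h-1$. Hence $|A| \leq \sum_{i<h}\binom{D-1}{i}+\sum_{i<h-1}\binom{D-1}{i}=\sum_{i<h}\binom{D}{i}$.
\end{proof}

In the proof of Theorem \ref{thm:tree}, VC-dimension enters only through Haussler's packing lemma.

\begin{lemma}[\cite{Haussler}]\label{lem:Haussler}
Let $\pi$ be a probability measure on a finite set, let $0<\varepsilon \leq 1$, and let $\mathcal{F}$ be a family of subsets of VC-dimension at most $d$. If $\pi(F \triangle F')>\varepsilon$ for all distinct $F,F' \in \mathcal{F}$, then $|\mathcal{F}| \leq e(d+1)(2e/\varepsilon)^d$.
\end{lemma}

\subsection{Proof overview}\label{subsec:overview}

One step of the Erd\H{o}s--Rado argument sets aside a single vertex and continues inside a large set. To obtain a tree we have to continue inside two large sets $A$ and $B$. The vertices eventually chosen in $A$ must be indistinguishable to the pairs eventually chosen in $B$, and vice versa. These requirements are circular, since shrinking $A$ to suit the pairs in $B$ changes the pairs available in $A$.

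We avoid the circularity by choosing $A$ and $B$ at random, independently of each other. Lemma \ref{lem:random} provides a large random subset on which any one pair of vertices, fixed in advance, is likely to be almost constant. This is a minimax form of the low-crossing structures of Chazelle and Welzl \cite{CW}. Partitions with low crossing number were also the main tool in Suk's proof \cite{Suk}. Applying the lemma recursively, with error probability $\eta$, gives a random tree of depth $D$ in which each triple of leaves is likely to have the predicted color.

A union bound over all triples would require $\eta=2^{-\Omega(D)}$ at each level, and hence $2^{\Omega(D^2)}$ vertices. To do better, we let the error probability vary with the level. At level $j$ it is exponentially small in the largest power of $2$ dividing $j$. Any $i$ consecutive levels then include one with error probability $2^{-\Omega(i)}$, which suffices for a chaining argument, and only $2^{O(D\log D)}$ vertices are needed.

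Once we have a tree-like $3$-graph, a monochromatic subtree of depth $\log n$ gives a homogeneous set of size $n$. We find such a subtree by running the Erd\H{o}s--Szekeres argument for graphs on the coloring $\chi$, with rank in place of cardinality.

\subsection{Proof of Theorem \ref{thm:tree}}\label{subsec:stepping}

Let $G$ be a $3$-graph on $V$ of VC-dimension at most $d$. For a nonempty set $A \subseteq V$ and $v,w \in V$, define
$$
\err(A;v,w) := \min_{c \in \{0,1\}} \frac{|\{u \in A : G(u,v,w)=c\}|}{|A|}.
$$
Note that $\err(A;v,v)=0$.

\begin{lemma}\label{lem:random}
There is $K=K(d)$ with the following property. For every nonempty $S \subseteq V$ and $0<\eta \leq \frac12$, there is a random subset $A \subseteq S$ such that:
\begin{enumerate}
\item[(a)] $|A| \geq \eta^K|S|$ always holds;
\item[(b)] if we sample $A$ and then a uniformly random element of $A$, this element is uniformly distributed on $S$;
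\item[(c)] $\mathbb{E}[\err(A;v,w)] \leq \eta$ for all $v,w \in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M := e(d+1)(4e/\eta)^d$, and choose $K=K(d)$ so that $\eta^K \leq \frac{\eta}{2M}$ for all $0<\eta \leq \frac12$. Call a partition $\mathcal{P}$ of $S$ \emph{admissible} if each of its parts has size at least $\frac{\eta}{2M}|S|$. For a pair $\{v,w\} \in \binom{V}{2}$, set
$$
L(\mathcal{P},\{v,w\}) := \sum_{A \in \mathcal{P}} \frac{|A|}{|S|}\,\err(A;v,w).
$$
We claim that for every probability measure $\pi$ on $\binom{V}{2}$ there is an admissible $\mathcal{P}$ with $\mathbb{E}_{p \sim \pi}[L(\mathcal{P},p)] \leq \eta$.

Define the distance between vertices $u,u'$ to be $\pi(N(u) \triangle N(u'))$. Let $Z \subseteq S$ be a maximal set whose pairwise distances exceed $\eta/2$. By Lemma \ref{lem:Haussler}, $|Z| \leq M$. Assign each $u \in S$ to a center in $Z$ at distance at most $\eta/2$ from it. The classes of size less than $\frac{\eta}{2M}|S|$ contain at most $\frac{\eta}{2}|S|$ vertices in total. Reassign all these vertices to one of the remaining centers. This gives an admissible partition $\mathcal{P}$, in which the average distance from a vertex to its center is at most $\eta$. If a part $A$ has center $z$, then $\err(A;v,w)$ is at most the fraction of $u \in A$ with $G(u,v,w) \neq G(z,v,w)$. Hence $\mathbb{E}_{p \sim \pi}[L(\mathcal{P},p)]$ is at most the average distance from a vertex to its center, which proves the claim.

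By the minimax theorem, there is a random admissible partition $\mathcal{P}$ with $\mathbb{E}[L(\mathcal{P},p)] \leq \eta$ for every pair $p$. Let $A$ be the part of $\mathcal{P}$ containing an independent, uniformly random element of $S$. Then (a), (b) and (c) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Put $D := 2h$ and $\eta := \frac{1}{24D^2}$. For $1 \leq j \leq D$, let $\nu(j)$ be the largest power of $2$ dividing $j$, and set
$$
\eta_j := \eta \cdot 256^{-\nu(j)}.
$$
We assign a random set $S_\tau \subseteq V$ to each binary string $\tau$ of length at most $D$. The empty string receives $V$. If $|\tau|=j \geq 1$ and $\tau^-$ is the parent of $\tau$, then $S_\tau$ is the random set given by Lemma \ref{lem:random} for $S_{\tau^-}$ and $\eta_j$. Finally, for each leaf $\sigma \in \{0,1\}^D$, we choose $x_\sigma \in S_\sigma$ uniformly at random. Each of these choices uses fresh randomness. In particular, the two children of a node are sampled independently, and their sets may intersect.

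For each $a \geq 0$, at most $D/2^a$ indices $j \leq D$ have $\nu(j)=2^a$. Thus $\sum_{j \leq D}\nu(j) \leq D(\log D+1)$, and
$$
\sum_{j=1}^D \log(1/\eta_j) \leq D\log(24D^2)+8D(\log D+1)=O(h\log h).
$$
By Lemma \ref{lem:random}(a), if $|V| \geq h^{Ch}$ and $C=C(d)$ is large enough, then $|S_\sigma| \geq 4^D$ for every leaf $\sigma$. Given all the sets, the vertices $x_\sigma$ are independent. So the probability that two of them coincide is at most $\binom{2^D}{2}4^{-D} \leq \frac12$.

\begin{claim}\label{claim:switch}
Let $\tau$ be a node of length $j \geq 1$. Let $\sigma,\sigma'$ be leaves below $\tau$, and let $\alpha,\beta$ be leaves which are not below $\tau$. Then
$$
\mathbb{P}\big[G(x_\sigma,x_\alpha,x_\beta) \neq G(x_{\sigma'},x_\alpha,x_\beta)\big] \leq 2\eta_j.
$$
\end{claim}

\begin{proof}
Condition on the choices made at all nodes which are not below $\tau$. This fixes $S_{\tau^-}$, $x_\alpha$ and $x_\beta$, and $S_\tau$ is still distributed as in Lemma \ref{lem:random}. Given also $S_\tau$, repeated use of Lemma \ref{lem:random}(b) shows that each of $x_\sigma,x_{\sigma'}$ is uniformly distributed on $S_\tau$. If the two colors differ, then one of these two vertices gives the value of $G(\cdot,x_\alpha,x_\beta)$ that attains the minimum in $\err(S_\tau;x_\alpha,x_\beta)$. This has probability at most $2\,\mathbb{E}[\err(S_\tau;x_\alpha,x_\beta)] \leq 2\eta_j$, by Lemma \ref{lem:random}(c).
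\end{proof}

Let $\tau_1,\tau_2,\tau_3$ be nodes, none of which is below another. We call this triple of nodes \emph{pure} if $G(x_{\sigma_1},x_{\sigma_2},x_{\sigma_3})$ is the same for all leaves $\sigma_1 \succeq \tau_1$, $\sigma_2 \succeq \tau_2$ and $\sigma_3 \succeq \tau_3$.

\begin{claim}\label{claim:pure}
Each such triple of nodes is pure with probability at least $1-6\eta$.
\end{claim}

\begin{proof}
For a leaf $\sigma \succeq \tau_\ell$ and $i \geq 0$, let $\sigma^{(i)}$ be the leaf obtained from $\sigma$ by replacing all digits after the first $|\tau_\ell|+i$ with zeros. So $\sigma^{(0)}$ depends only on $\tau_\ell$, while $\sigma^{(D)}=\sigma$. If the triple of nodes is not pure, then there are $i \geq 1$ and leaves $\sigma_\ell \succeq \tau_\ell$ such that
$$
\big(\sigma_1^{(i-1)},\sigma_2^{(i-1)},\sigma_3^{(i-1)}\big)
\quad\text{and}\quad
\big(\sigma_1^{(i)},\sigma_2^{(i)},\sigma_3^{(i)}\big)
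$$
index triples of vertices with different colors. For a given $i$ there are at most $8^i$ possibilities for the second triple of leaves, and it determines the first.

Fix one possibility, and pass from the first triple to the second by changing one coordinate at a time. Consider the change in coordinate $\ell$, and assume that $\sigma_\ell^{(i-1)} \neq \sigma_\ell^{(i)}$. These two leaves have a common ancestor of each of the lengths $|\tau_\ell|,\dots,|\tau_\ell|+i-1$. One of these $i$ consecutive positive integers, say $j$, is divisible by the largest power of $2$ not exceeding $i$. Then $\nu(j)>i/2$, so $\eta_j \leq \eta \cdot 16^{-i}$. The common ancestor of length $j$ is below $\tau_\ell$, so the leaves in the other two coordinates are not below it. By Claim \ref{claim:switch}, this change affects the color with probability at most $2\eta \cdot 16^{-i}$.

Altogether, the triple of nodes fails to be pure with probability at most
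$$
\sum_{i \geq 1} 8^i \cdot 3 \cdot 2\eta \cdot 16^{-i}=6\eta. \qedhere
$$
\end{proof}

For internal nodes $t \prec t'$, let $T(t,t')$ be the triple consisting of the two children of $t'$ and the child of $t$ which is not a prefix of $t'$. Call a leaf $\sigma$ \emph{good} if $T(t,t')$ is pure for all $t \prec t' \prec \sigma$. By Claim \ref{claim:pure}, a given leaf fails to be good with probability at most $6\eta\binom{D}{2} \leq \frac18$. By Markov's inequality, the probability that more than half of the leaves fail is at most $\frac14$. We can therefore fix an outcome in which the vertices $x_\sigma$ are distinct and the set $A$ of good leaves has size at least $2^{D-1}$.

As $D=2h$, we have $|A|>\sum_{i<h}\binom{D}{i}$. By Lemma \ref{lem:rank}(b), the set of meets of $A$ contains a subtree $\phi$ of depth $h$. Both children of a meet of $A$ have a leaf of $A$ below them, so we can extend $\phi$ to $\{0,1\}^h$ using only good leaves.

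Take three strings in $\{0,1\}^h$ with meets $t \prec t'$. By \eqref{eq:meets}, their images lie below the three nodes of $T(\phi(t),\phi(t'))$, one below each. This triple of nodes is pure, because there is a good leaf below $\phi(t')$. Hence the color of the three corresponding vertices depends only on $t$ and $t'$. So the vertices $x_{\phi(y)}$, $y \in \{0,1\}^h$, induce a tree-like $3$-graph of depth $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the Ramsey argument}\label{subsec:deduction}

Fix a tree-like $3$-graph of depth $h$, with coloring $\chi$. For $c \in \{0,1\}$, a set $Z$ of internal nodes is \emph{$c$-monochromatic} if $\chi(t,t')=c$ for all $t \prec t'$ in $Z$. Let $m_c(Y)$ be the largest rank of a $c$-monochromatic subset of $Y$. By \eqref{eq:meets}, there is a set of $2^{m_c(Y)}$ vertices all of whose triples have color $c$.

The following notation will also be used in Section \ref{sec:other}. Given a nonempty set $Y$ of internal nodes, fix the root $t$ of a deepest subtree in $Y$. For $i,c \in \{0,1\}$, put
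$$
Y_c^i := \{t' \in Y : ti \preceq t', \ \chi(t,t')=c\}.
$$
The set $Y_0^i \cup Y_1^i$ has rank at least $\rk(Y)-1$. So by Lemma \ref{lem:rank}(a),
\begin{equation}\label{eq:split}
\rk(Y)+1 \leq \big(\rk(Y_0^i)+1\big)+\big(\rk(Y_1^i)+1\big) \qquad \text{for both } i \in \{0,1\}.
\end{equation}
Moreover, $c$-monochromatic subsets of $Y_c^0$ and $Y_c^1$ form a $c$-monochromatic set together with $t$. Therefore,
\begin{equation}\label{eq:drop}
\text{for each } c \text{ there is } i \in \{0,1\} \text{ with } m_c(Y_c^i) \leq m_c(Y)-1.
\end{equation}

Let $q(Y)$ be the largest size of a $1$-monochromatic chain $t_1 \prec \dots \prec t_q$ in $Y$.

\begin{lemma}\label{lem:ES}
Every set $Y$ of internal nodes satisfies $\rk(Y)+1 \leq \binom{q(Y)+m_0(Y)}{q(Y)}$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$, the case $Y=\emptyset$ being trivial. Write $q=q(Y)$ and $m=m_0(Y)$. By \eqref{eq:drop}, there is $i$ with $m_0(Y_0^i) \leq m-1$. Also $q(Y_1^i) \leq q-1$, since $t$ extends every $1$-monochromatic chain in $Y_1^i$. Neither parameter increases on passing to a subset. So \eqref{eq:split} and the induction hypothesis give
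$$
\rk(Y)+1 \leq \binom{q+m-1}{q}+\binom{q+m-1}{q-1}=\binom{q+m}{q}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $h := \binom{\lfloor \log n \rfloor+s-2}{s-2}$, so that $h\log h=O_s\big((\log n)^{s-2}\log\log n\big)$. By Theorem \ref{thm:tree}, it suffices to show that every tree-like $3$-graph of depth $h$ has a clique of size $s$ or an independent set of size $n$. Suppose that it has neither, and let $Y$ be the set of all internal nodes. Then $\rk(Y)=h$ and $m_0(Y) \leq \lfloor \log n \rfloor$.

Let $t_1 \prec \dots \prec t_q$ be a $1$-monochromatic chain. For each $j<q$, choose a leaf $y_j$ below the child of $t_j$ which is not a prefix of $t_{j+1}$. Choose leaves $y_q,y_{q+1}$ below the two children of $t_q$. For $a<b<c$, the leaves $y_a,y_b,y_c$ have meets $t_a,t_b$, so they form an edge. We have found a clique of size $q+1$, which shows that $q(Y) \leq s-2$. Lemma \ref{lem:ES} now gives $h+1 \leq h$, a contradiction.
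\end{proof}

\section{Proof of Theorems \ref{thm:induced} and \ref{thm:diagonal}}\label{sec:other}

Both theorems follow from Theorem \ref{thm:tree} and an inequality for tree-like $3$-graphs. We keep the notation of Section \ref{subsec:deduction}.

Call a subtree $\phi$ \emph{mixed} if for every string $y$ in its domain there is $i \in \{0,1\}$ such that $\chi(\phi(y),\phi(y'))=1$ for all $y' \succeq yi$, and $\chi(\phi(y),\phi(y'))=0$ for all $y' \succeq y(1-i)$. Here $y'$ ranges over the domain of $\phi$. The leaves of a mixed subtree of depth $m$ induce a copy of $C_m$, as one sees by exchanging the two branches wherever $i=1$. Let $k(Y)$ be the largest depth of a mixed subtree in $Y$, and put $\mu(Y) := m_0(Y)+m_1(Y)$.

\begin{lemma}\label{lem:mixed}
Every set $Y$ of internal nodes satisfies $\rk(Y)+1 \leq (\mu(Y)+2)^{k(Y)}$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$, the case $Y=\emptyset$ being trivial. Write $k=k(Y) \geq 1$ and $\mu=\mu(Y)$. Call $Y_c^i$ \emph{small} if $k(Y_c^i) \leq k-1$. By induction, a small set satisfies $\rk(Y_c^i)+1 \leq (\mu+2)^{k-1}$.

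At least one of $Y_1^0,Y_0^1$ is small, since otherwise $t$ would be the root of a mixed subtree of depth $k+1$. For the same reason, at least one of $Y_0^0,Y_1^1$ is small. This leaves two cases.
\begin{itemize}
\item \textbf{Both $Y_0^i$ and $Y_1^i$ are small for some $i$.} Then \eqref{eq:split} gives $\rk(Y)+1 \leq 2(\mu+2)^{k-1} \leq (\mu+2)^k$.
\item \textbf{Both $Y_c^0$ and $Y_c^1$ are small for some $c$.} By \eqref{eq:drop}, there is $i$ with $\mu(Y_{1-c}^i) \leq \mu-1$. Then \eqref{eq:split} and the induction hypothesis give $\rk(Y)+1 \leq (\mu+2)^{k-1}+(\mu+1)^k \leq (\mu+2)^k$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}]
Apply Theorem \ref{thm:tree} with $h := (2\lfloor \log n \rfloor+2)^{m-1}$, and let $Y$ be the set of all internal nodes. If there is no induced $C_m$ and no homogeneous set of size $n$, then $k(Y) \leq m-1$ and $\mu(Y) \leq 2\lfloor \log n \rfloor$. Lemma \ref{lem:mixed} then gives $h+1 \leq h$, a contradiction.
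\end{proof}

For the diagonal case we also need homogeneous sets which come from unbalanced trees. Let $\rho_c(Y)$ be the largest size of a set of leaves whose meets all lie in $Y$ and whose triples all have color $c$. In particular, $\rho_c(\emptyset)=1$.

\begin{lemma}\label{lem:product}
Every set $Y$ of internal nodes satisfies $\rk(Y)+1 \leq \rho_0(Y)\rho_1(Y)$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$, the case $Y=\emptyset$ being trivial. Write $\rho_c=\rho_c(Y)$. A set of leaves attaining $\rho_c(Y_c^i)$ can be taken below $ti$. This is automatic if it has at least two elements, and otherwise any leaf below $ti$ will do. In the union of these sets for $i=0,1$, all meets lie in $Y$ and all triples have color $c$. Hence $\rho_c(Y_c^0)+\rho_c(Y_c^1) \leq \rho_c$, and so
$$
\sum_{i \in \{0,1\}} \Big(\rho_0(Y_0^i)\,\rho_1+\rho_0\,\rho_1(Y_1^i)\Big) \leq 2\rho_0\rho_1.
$$
Choose $i$ for which the summand is at most $\rho_0\rho_1$. By induction and monotonicity,
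$$
\rk(Y_0^i)+1 \leq \rho_0(Y_0^i)\,\rho_1
\qquad\text{and}\qquad
\rk(Y_1^i)+1 \leq \rho_0\,\rho_1(Y_1^i).
$$
The lemma now follows from \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
Apply Theorem \ref{thm:tree} with $h := sn$. By Lemma \ref{lem:product}, the resulting tree-like $3$-graph has a clique and an independent set whose sizes have product greater than $sn$. So the clique has size at least $s$, or the independent set has size at least $n$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:higher}}

We use the stepping-down argument as in \cite{CFPSS}. Let $r \geq 4$ and $M := R_{r-1}^d(s-1,n-1)$, and put $Q := (M^{r-1}+1)^d$. We claim that $R_r^d(s,n) \leq (2Q)^M$.

Let $G$ be an $r$-graph of VC-dimension at most $d$ on a set $U_0$ of $(2Q)^M$ vertices. For $i=1,\dots,M$, pick $v_i \in U_{i-1}$, and classify the other vertices of $U_{i-1}$ by the traces of their links on the $(r-1)$-subsets of $\{v_1,\dots,v_i\}$. By the Sauer--Shelah lemma (see \cite[Chapter 10]{Matousek}), there are at most $Q$ classes. Let $U_i$ be the largest one, so $|U_i| \geq |U_{i-1}|/(2Q)$. Finally, pick $v_{M+1} \in U_M$.

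Let $G'$ be the link of $v_{M+1}$, restricted to $\{v_1,\dots,v_M\}$. This is an $(r-1)$-graph of VC-dimension at most $d$, since adding $v_{M+1}$ to each set of a family shattered in $G'$ gives a family shattered in $G$. For $i_1<\dots<i_r$, the set $\{v_{i_1},\dots,v_{i_r}\}$ is an edge of $G$ if and only if $\{v_{i_1},\dots,v_{i_{r-1}}\}$ is an edge of $G'$. By the choice of $M$, the hypergraph $G'$ has a clique of size $s-1$ or an independent set of size $n-1$, and adding $v_{M+1}$ proves the claim.

For large $n$ we have $(2Q)^M \leq 2^{M^2}$. Also, $\tw_j(x)^2 \leq \tw_j(2x)$ for $j \geq 2$ and $x \geq 1$. The corollary follows by induction on $r$, starting from Theorems \ref{thm:main} and \ref{thm:diagonal}. \qed

\begin{thebibliography}{99}

\bibitem{AGS} F.~Arnold, L.~Gishboliner and B.~Sudakov, Two Erd\H{o}s--Hajnal-type theorems for forbidden order-size pairs, arXiv preprint, 2024.

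\bibitem{Bhaskar} S.~Bhaskar, Thicket density, \emph{J. Symb. Log.} 86 (2021).

\bibitem{Bradac} D.~Brada\v{c}, Off-diagonal Ramsey numbers, arXiv preprint, 2026.

\bibitem{CW} B.~Chazelle and E.~Welzl, Quasi-optimal range searching in spaces of finite VC-dimension, \emph{Discrete Comput. Geom.} 4 (1989).

\bibitem{CFPSS} D.~Conlon, J.~Fox, J.~Pach, B.~Sudakov and A.~Suk, Ramsey-type results for semi-algebraic relations, \emph{Trans. Amer. Math. Soc.} 366 (2014).

\bibitem{CFS} D.~Conlon, J.~Fox and B.~Sudakov, Hypergraph Ramsey numbers, \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{Erdos} P.~Erd\H{o}s, Graph theory and probability II, \emph{Canad. J. Math.} 13 (1961).

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952).

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935).

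\bibitem{FPS} J.~Fox, J.~Pach and A.~Suk, Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension, \emph{Discrete Comput. Geom.} 61 (2019).

\bibitem{Haussler} D.~Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995).

\bibitem{Hodges} W.~Hodges, Encoding orders and trees in binary relations, \emph{Mathematika} 28 (1981).

\bibitem{JT} Z.~Jin and I.~Tomon, Ramsey numbers of semi-algebraic and semi-linear hypergraphs, \emph{J. Combin. Theory Ser. B} 163 (2023).

\bibitem{Matousek} J.~Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{MV} S.~Mattheus and J.~Verstra\"ete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024).

\bibitem{NSS} T.~Nguyen, A.~Scott and P.~Seymour, Induced subgraph density. VI. Bounded VC-dimension, arXiv preprint, 2023.

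\bibitem{Suk} A.~Suk, Semi-algebraic Ramsey numbers, \emph{J. Combin. Theory Ser. B} 116 (2016).

\end{thebibliography}

\appendix

\section{A construction proving Proposition \ref{prop:lower}}

As in \cite{JT}, we apply the Erd\H{o}s--Hajnal stepping-up construction to a Ramsey graph. We first sparsify the graph in order to bound the VC-dimension.

Fix $\varepsilon>0$ with $1/\gamma+\varepsilon<1/\gamma'$, and an integer $t>2/\varepsilon$. For large $n$, put
$$
D := \lceil (\log n)^{\gamma'} \rceil, \qquad
a := \lceil (D+1)^{1/\gamma} \rceil, \qquad
b := \lceil 8aD^{\varepsilon}\ln D \rceil.
$$
By assumption, there is a $K_{s-1}$-free graph on $[D]$ with no independent set of size $a$. By Tur\'an's theorem, any $b$ of its vertices span at least $b^2/(4a)$ edges. Keep each edge independently with probability $D^{-\varepsilon}$. The expected number of copies of $K_{t,t}$ is at most $D^{2t-\varepsilon t^2}=o(1)$. The expected number of independent sets of size $b$ is at most $D^b\exp(-D^{-\varepsilon}b^2/(4a)) \leq D^{-b}$. So there is a graph $\Gamma$ on $[D]$ with no $K_{s-1}$, no $K_{t,t}$ and no independent set of size $b$.

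Order $\{0,1\}^D$ lexicographically, and let $\delta(x,y)$ be the first coordinate in which $x$ and $y$ differ. Define a $3$-graph $G$ on $\{0,1\}^D$ by letting $x<y<z$ form an edge if
$$
\delta(x,y)>\delta(y,z) \qquad\text{and}\qquad \{\delta(x,y),\delta(y,z)\} \in E(\Gamma).
$$
Since $G$ has $2^D \geq 2^{(\log n)^{\gamma'}}$ vertices, the proposition follows from the next two claims.

\begin{claim}
$G$ has no clique of size $s$ and no independent set of size $n$.
\end{claim}

\begin{proof}
Suppose that $x_1<\dots<x_s$ is a clique. Then the numbers $\delta_i := \delta(x_i,x_{i+1})$ are strictly decreasing. For $i<j$ we thus have $\delta(x_{i+1},x_{j+1})=\delta_j$, and the edge $x_ix_{i+1}x_{j+1}$ shows that $\delta_i\delta_j \in E(\Gamma)$. This gives a copy of $K_{s-1}$ in $\Gamma$, a contradiction.

Now let $X$ be independent in $G$. For $x \in X$, put $T(x) := \{\delta(x,z) : z \in X,\ z>x\}$. Suppose that $i<j$ lie in $T(x)$, say $i=\delta(x,z)$ and $j=\delta(x,y)$ with $y,z \in X$ larger than $x$. Then $x<y<z$ and $\delta(y,z)=i$, so $ij \notin E(\Gamma)$. Hence $T(x)$ is independent in $\Gamma$, and $|T(x)|<b$. Next, if $x<y$ lie in $X$, then $\delta(x,y) \in T(x) \setminus T(y)$, because $y$ has the digit $1$ in this coordinate. So the sets $T(x)$ are distinct, and $|X| \leq D^b$. Finally, $b\log D=O(D^{1/\gamma+\varepsilon}\log^2 D)<\log n$ for large $n$, by the choice of $\varepsilon$.
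\end{proof}

\begin{claim}
The VC-dimension of $G$ is bounded in terms of $t$.
\end{claim}

\begin{proof}
Fix $m$ pairs of vertices. Let $W$ be their union, and let $\Lambda$ be the set of values of $\delta$ on pairs from $W$. Then $|\Lambda|<|W| \leq 2m$. For a vertex $u \notin W$, choose $z \in W$ maximizing $i := \delta(u,z)$.

Consider $v \in W \setminus \{z\}$. By maximality, $\delta(z,v) \neq i$. If $\delta(z,v)<i$, then $\delta(u,v)=\delta(z,v)$, and $u$ compares with $v$ in the same way as $z$ does. If $\delta(z,v)>i$, then $\delta(u,v)=i$, and $u$ compares with $v$ in the same way as it does with $z$. Therefore, the trace of $N(u)$ on the $m$ pairs is determined by the following data: the vertex $z$, whether $u<z$, the position of $i$ relative to the elements of $\Lambda$, and the set of neighbors of $i$ in $\Lambda$.

As $\Gamma$ has no $K_{t,t}$, the last set has at most $\sum_{j<t}\binom{|\Lambda|}{j}+t\binom{|\Lambda|}{t}$ possible values. Including the vertices $u \in W$, the number of traces is thus $O_t(m^{t+2})$. This is less than $2^m$ once $m$ is large in terms of $t$.
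\end{proof}

\end{document}
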